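\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{7pt}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\tV}{\widetilde V}
\newcommand{\cM}{{\cal M}}
\newcommand{\Rad}{\mathop{\rm Rad}\nolimits}

\title{Polarized embeddings of bounded dimension\\ for non-Moufang polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper starts from work of Blok~\cite{Bl}, who showed that every shadow space of the building of an untwisted Chevalley group has a minimal polarized embedding in an irreducible highest weight module. We consider the converse: must an irreducible spherical building with a finite-dimensional polarized embedding come from a group? This is so in rank at least three, for projective planes, for quadrangles, and for hexagons whose embedding is also flat.

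We show that in general it is not. For each even $n\ge 6$ there is a number $N(n)$ such that, over every infinite field, some thick non-Moufang generalized $n$-gon is fully embedded in a symplectic space of dimension at most $N(n)$, with two points opposite exactly when they are not orthogonal. Hence flatness cannot be removed from the classification of embedded hexagons by Steinbach and Van Maldeghem. Moreover, finite-dimensional polarized embeddings occur in the types $I_2(10), I_2(12),\dots$, where there are no Moufang buildings at all.

\medskip\noindent
Mathematics Subject Classification: Primary 51E12; Secondary 51E24, 51A45
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Basic definitions}

\paragraph{Point-line geometries and embeddings}
In what follows $\FF$ is an infinite commutative field and $\kappa=|\FF|$. A {\em point-line geometry} $\Gamma$ is a partial linear space, whose lines we regard as sets of points. Its points and lines together are its {\em vertices}. Paths, cycles and the distance $d$ always refer to the incidence graph. A path repeats no vertex, and $d=\infty$ between different components. A {\em subspace} is a set of points containing each line that it meets twice, and a {\em hyperplane} is a proper subspace that meets all lines.

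An {\em embedding} $(e,V)$ of $\Gamma$ assigns distinct $1$-spaces of an $\FF$-vector space $V$ to distinct points, so that the images span $V$ and each line is carried onto the set of all $1$-spaces of a $2$-space. Thus our embeddings are full. We write $\langle X\rangle_e$ for the span of $e(X)$.

\paragraph{Generalized polygons}
A {\em generalized $n$-gon} is a point-line geometry whose incidence graph has diameter $n$ and girth $2n$. It is {\em thick} if all vertices have degree at least $3$. The thick generalized $n$-gons are the single-node shadow spaces of the thick buildings of type $I_2(n)$. We refer to~\cite{VM,TW} for their basic properties and for the Moufang condition. Unless stated otherwise,
$$n=2k+2\quad\mbox{with } k\ge 2 .$$

\begin{lemma}\label{lem:girth}
Suppose that $\Gamma$ has no cycle of length less than $2n$. Let $v$ be a vertex and $M\ne v$ a line with $d(v,M)\le 2k+1$. Then one point of $M$ is at distance $d(v,M)-1$ from $v$, and all others are at distance $d(v,M)+1$.
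\end{lemma}
\pf Two points at the smaller distance would give a cycle of length at most $4k+2<2n$. \qed

\subsection{Main definitions}

\paragraph{Singular hyperplanes and polarized embeddings}
Let $\Gamma$ be a thick generalized $n$-gon. Two points are {\em opposite} if their distance is $n$. The points not opposite to a point $x$ form the {\em singular hyperplane} $H(x)$. As $n$ is even, the dual geometry $\Gamma^*$ of~\cite{Bl} is $\Gamma$ itself, and the definitions of~\cite{Bl,CDP} read as follows.

\begin{definition}\rm
An embedding $(e,V)$ is {\em polarized} if each $H(x)$ is the preimage under $e$ of a hyperplane of $V$. Its {\em polar radical} is $\bigcap_x\langle H(x)\rangle_e$. A polarized embedding is {\em minimal} if its polar radical is zero.
\end{definition}

An embedding is {\em flat} if the lines through any one point lie in a projective plane.

\subsection{Main results and organization of the paper}

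\begin{mainthm}\label{thm:main}
For every even $n\ge 6$ there is an integer $N(n)$ with the following property. For every infinite field $\FF$ there exist a thick generalized $n$-gon $\Gamma$ and an embedding $(e,V)$ of $\Gamma$ over $\FF$ with $\dim V\le N(n)$, such that:
\begin{itemize}
\item[\rm(a)] $V$ has a non-degenerate alternating form $f$, and two points are opposite if and only if their images are not orthogonal;
\item[\rm(b)] each $H(x)$ is a maximal subspace and $\langle H(x)\rangle_e=e(x)^\perp$, so that $e$ is a minimal polarized embedding;
\item[\rm(c)] $e$ is a quotient of an embedding of dimension $|\FF|$;
\item[\rm(d)] $\Gamma$ is not Moufang.
\end{itemize}
The same holds with ``symmetric'' in place of ``alternating''.
\end{mainthm}

A generalized quadrangle embedded in a finite-dimensional space is classical, by Buekenhout and Lef\`evre~\cite{BL} in the finite case and Dienst~\cite{Di} in general. So the converse of Blok's theorem is now decided for every even gonality.

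\begin{maincor}
Let $n\ge 4$ be even and let $\FF$ be infinite. The existence of a finite-dimensional polarized embedding over $\FF$ forces a thick generalized $n$-gon to be Moufang if and only if $n=4$.
\end{maincor}

For $n\ge 10$ the field has to be infinite. Over a finite field the polygon would be finite, contrary to the theorem of Feit and Higman~\cite{FH}.

The proof builds the polygon and the form at the same time. Whenever two orthogonal points are too far apart, we join them by a chain of $k$ new lines. Each new basis vector must be orthogonal to a large ball, and must avoid being orthogonal to many points outside it. In Section~\ref{sec:layered} we show that no point outside the ball lies in its linear span, so these demands are compatible.

The main difficulty is to keep the rank of the form bounded, although the balls contain ever more independent vectors. This is done in Section~\ref{sec:form}. Whether two basis vectors are close depends only on a bounded part of their histories. After labelling the vertices by field elements, closeness is therefore detected by a resultant of bounded degree. This resultant supplies all but boundedly many of the required orthogonality relations. The others are imposed by a generic choice in an auxiliary space of fixed dimension. Section~\ref{sec:extension} carries out the extension steps, and Section~\ref{sec:polygon} completes the proof.

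\paragraph{Motivation for this paper}
In~\cite{Bl} polarized embeddings are proposed as a way to recognize the modules of groups of Lie type geometrically. The building is assumed there to be Moufang, and it is natural to ask whether the embedding already forces this. In rank at least three, irreducible thick spherical buildings are Moufang by the work of Tits~\cite{Ti74,Ti77}. An embedded projective plane is Desarguesian, and quadrangles were discussed above. What remains are the polygons with $n\ge 5$.

Here the earlier results that we know are all positive, and all need more hypotheses. Finite embedded hexagons were characterized by Cameron and Kantor~\cite{CK} and by Thas and Van Maldeghem~\cite{TV1,TV2}. Steinbach and Van Maldeghem~\cite{SV} classified the hexagons with a flat and polarized embedding over arbitrary fields, and all of these are Moufang. Petit and Van Maldeghem~\cite{PV} recently characterized the Ree--Tits octagons by conditions on an embedding in a metasymplectic space. Theorem~\ref{thm:main} shows that polarization by itself, even in bounded dimension, yields neither the Moufang property nor a bound on $n$. We know of no earlier non-Moufang polygon with a finite-dimensional polarized embedding.

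Several ideas are borrowed. Completing a geometry by adding paths is the free construction of Tits~\cite{Ti77}, and the count in Lemma~\ref{lem:sparse} is akin to the predimension used by Tent~\cite{Te}. Detecting intersections of small sets by a pairing of low rank goes back to Lov\'asz~\cite{Lo}. Choosing vectors one at a time, generically subject to orthogonality conditions, is the method of Lov\'asz, Saks and Schrijver~\cite{LSS}.

\medskip\noindent{\bf Problems}\quad The following questions are left open.
\begin{itemize}
\item[(1)] Does Theorem~\ref{thm:main} have an analogue for odd $n\ge 5$?
\item[(2)] Is every finite hexagon or octagon with a polarized embedding Moufang?
\item[(3)] Our value of $N(n)$ is doubly exponential in $n$. What is the least dimension of a polarized embedding of a non-Moufang hexagon?
\item[(4)] Can a group of isometries of $V$ act strongly transitively on a polygon as in Theorem~\ref{thm:main}?
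\end{itemize}

\section{Layered geometries}\label{sec:layered}

\subsection{The construction}

\begin{definition}\label{def:layered}\rm
A {\em layered geometry} is a geometry $\Gamma$ of $1$-spaces and $2$-spaces of a vector space $\tV$ over $\FF$. It is obtained from the empty geometry in the zero space by a well-ordered sequence of steps of the following two kinds, unions being taken at limit ordinals.
\begin{itemize}
\item[(S1)] Adjoin a basis vector $o$ to $\tV$, and add the point $\langle o\rangle$.
\item[(S2)] Choose points $a,b$ with $d(a,b)\ge 2k+4$. Adjoin basis vectors $p_1,\dots,p_{k-1}$ to $\tV$ and put $p_0=a$, $p_k=b$. Add the lines $L_i=\langle p_{i-1},p_i\rangle$ for $1\le i\le k$, together with all their $1$-spaces.
\end{itemize}
\end{definition}

We fix a spanning vector for each point and use the same letter for both. The adjoined basis vectors are called {\em joints}. The path $a,L_1,p_1,\dots,p_{k-1},L_k,b$, which has length $2k$, is a {\em chain} with {\em ends} $a$ and $b$. The {\em stage} of a vertex is the ordinal number of the step that created it. The joints are well-ordered, first by stage and then by index, and $\tV_{<t}$ denotes the span of the joints preceding $t$. When a particular step is under discussion, its vertices are called {\em new} and the earlier ones {\em old}.

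\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a layered geometry.
\begin{itemize}
\item[\rm(a)] The vertices of one stage span a tree. It is attached to the earlier vertices by no edge in case {\rm(S1)}, and by the two edges $aL_1$ and $bL_k$ in case {\rm(S2)}. There is no cycle of length less than $2n$.
\item[\rm(b)] If $t$ is the last joint occurring in a point $x$, then $x=t$, or $x$ lies on a line $\langle t,y\rangle$ where $y$ is a point in $\tV_{<t}$.
\item[\rm(c)] Every linear relation among points is a sum of relations, each of which is supported on one line.
\end{itemize}
\end{lemma}
\pf Since $k\ge 2$, each new line contains a new joint. So the new lines meet the old space only in $a$ and $b$, and meet each other only in the points $p_i$. A new cycle contains the whole chain, so its length is at least $2k+(2k+4)=2n$. This gives (a), and (b) is clear. By (b) and induction, the relations supported on lines suffice to express each point in terms of the joints. The joints are independent, and (c) follows. \qed

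For a finite subgraph $Y$ of the incidence graph, let $c(Y)$ be the dimension of its cycle space. This is the number of edges, minus the number of vertices, plus the number of components.

\begin{lemma}\label{lem:sparse}
A finite subgraph $Y$ contains at least $c(Y)$ chains. If $c(Y)\ge 1$, then $Y$ has at least $k\,c(Y)+k+2$ lines.
\end{lemma}
\pf Build up $Y$ stage by stage. By Lemma~\ref{lem:basic}(a), a stage raises the dimension of the cycle space by at most one, and does so only if its whole chain lies in $Y$. When the first cycle has appeared there are at least $n=2k+2$ lines. Each later increase brings $k$ more. \qed

\subsection{Ancestors}

The {\em parents} of a point created by (S2) are the two ends of the chain of that step. A point created by (S1) has no parents. The {\em ancestors} of a joint $p$ are the points reached from $p$ by passing to a parent at most $k$ times; this includes $p$. The {\em skeleton} $\Sigma(p)$ consists of the ancestors of $p$ and all lines that have the same stage as one of them. Put
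$$C=2^{k+1},\qquad m=(k+1)\,C .$$
A joint has fewer than $C$ ancestors, and its skeleton has fewer than $m$ elements.

Call a path {\em descending} if the stages of its vertices never increase. By Lemma~\ref{lem:basic}(a), the stage can drop only when the path passes from a line to an end of its chain. Hence, on a descending path of length at most $2k$ from a joint $p$, the first vertex of each stage is an ancestor of $p$.

\begin{lemma}\label{lem:valley}
Let $p$ be a joint of the last stage of $\Gamma$. Along any path of length at most $2k$ starting at $p$, the stages first weakly decrease and then weakly increase.
\end{lemma}
\pf Otherwise there is a subpath whose stage rises on its first edge, stays constant, and drops on its last edge. By Lemma~\ref{lem:basic}(a) this subpath is a chain. It has length $2k$, so it is the whole path. But the stage cannot rise from $p$. \qed

\subsection{The span of a ball}

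Suppose that the last step of $\Gamma$ is of type (S2), with the notation of Definition~\ref{def:layered}. For $0\le i\le k$ put
\begin{equation}\label{eq:ball}
B_i=\{\,w \mid w \mbox{ an old point with } d(p_i,w)\le 2k\,\},
\end{equation}
the distance being measured in $\Gamma$. By Lemma~\ref{lem:girth}, an old line $M$ lies in $B_i$ if $d(p_i,M)<2k$, meets $B_i$ in one point if $d(p_i,M)=2k+1$, and misses $B_i$ otherwise.

\begin{proposition}\label{prop:ball}
Let $1\le i\le k-1$.
\begin{itemize}
\item[\rm(a)] The space $\langle B_i\rangle$ is spanned by the joints in $B_i$ and the ancestors of $p_i$ in $B_i$.
\item[\rm(b)] Every point contained in $\langle B_i\rangle$ belongs to $B_i$.
\end{itemize}
\end{proposition}
\pf (a) We use induction on the stage of a point $x\in B_i$ that is not a joint. Let $M$ be the line through $x$ having the same stage as $x$. All other lines through $x$ have later stages. Consider a shortest path from $p_i$ to $x$.

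If its last line is $M$, then $M\subseteq B_i$. Now $M$ is spanned by two points, each of which is a joint or has an earlier stage, and induction applies. If its last line is not $M$, the stage drops on the last edge. The path is then descending by Lemma~\ref{lem:valley}, and $x$ is an ancestor of $p_i$.

(b) Reversing the chain if necessary, we may assume that $i\le k/2$. Write $B=B_i$ and suppose that a point $x\notin B$ lies in $\langle B\rangle$. Then $x$ is old. Apply Lemma~\ref{lem:basic}(c) to the old geometry. In the free vector space on the old points we obtain
\begin{equation}\label{eq:relation}
x+\sum_{y\in B}c_y\,y=\sum_{M\in\cM}\rho_M ,
\end{equation}
where $\cM$ is a finite set of old lines and $\rho_M$ is a non-zero relation supported on $M$. Moving terms to the left, we may assume that no line of $\cM$ lies in $B$. Each $\rho_M$ involves at least three points, and at most one of them is in $B$.

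Let $Q$ be the set of points outside $B$ that occur in some $\rho_M$. Then $x\in Q$, and by~\eqref{eq:relation} every other point of $Q$ occurs in at least two of the $\rho_M$. In particular some two lines of $\cM$ share a point of $Q$, so $\ell:=|\cM|\ge 2$. Let $I\ge 3\ell$ be the sum of the sizes of the supports of the $\rho_M$. Let $s$ be the number of $M\in\cM$ for which $\rho_M$ involves a point $y_M\in B$. Then
$$2|Q|\le I-s+1 .$$

For each $y_M$ take a shortest path from $p_i$ to $y_M$. It has length $2k$, since $M\not\subseteq B$. Either it leaves the chain at $a$ and then uses $k-i$ old lines, or it leaves at $b$ and then uses $i$ old lines. Let $s_a$ and $s_b$ count the two cases, so that $s=s_a+s_b$. Let $Y_0$ be the union of these paths and the chain. It is connected. Its old points and lines lie in $B$, so it has no vertex in $\cM\cup Q$.

Form $Y$ from $Y_0$ by adding the vertices in $\cM\cup Q$ and the $I$ edges that join each $M\in\cM$ to the support of $\rho_M$. Then
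$$c(Y)\ \ge\ I-\ell-|Q|\ \ge\ \frac{I+s-1}{2}-\ell\ \ge\ \frac{\ell+s-1}{2}\ >\ 0 .$$
We bound the number of lines of $Y$ from above directly, and from below by Lemma~\ref{lem:sparse}:
$$\ell+k+(k-1)s_a+\frac k2\,s_b\ \ge\ \frac k2\,(\ell+s_a+s_b-1)+k+2 .$$
This simplifies to
$$\Big(\frac k2-1\Big)(s_a-\ell+1)\ \ge\ 1 .$$
As $k\ge 2$ and $s_a\le\ell$, it follows that $s_a=\ell$.

Now take two lines $M,M'\in\cM$ through a common point $q\in Q$. There are paths from $a$ to $q$ ending in $y_M,M,q$ and in $y_{M'},M',q$. They are distinct, and each has length $2(k-i)+2\le 2k$. So there is a cycle of length at most $4k<2n$, a contradiction. \qed

\section{A form of bounded rank}\label{sec:form}

From now on all stages are ordinals less than $\kappa$. We choose pairwise disjoint subsets $\FF_\sigma\subseteq\FF$ of size $\kappa$, one for each $\sigma<\kappa$. The vertices of stage $\sigma$ receive distinct {\em labels} from $\FF_\sigma$ when they are created. Thus the label $\lambda(v)$ determines the vertex $v$.

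\subsection{Profiles}

A {\em profile} is a sequence $\pi=((\lambda_1,j_1),\dots,(\lambda_m,j_m))$ with $\lambda_r\in\FF$ and $j_r\in\{0,1,\dots,2k+1\}$. Its {\em shape} is $(j_1,\dots,j_m)$. There are $n^m$ shapes. Fix $\eta\in\{0,1\}$, and for two profiles put
$$g(\pi,\pi')=(\lambda_1-\lambda'_1)^\eta\prod_{\substack{1\le r,r'\le m\\ j_r+j'_{r'}\le 2k}}(\lambda_r-\lambda'_{r'})^2 .$$
This function is symmetric if $\eta=0$ and skew-symmetric if $\eta=1$.

For a joint $p$, let $d_p$ be the distance in the geometry as it stands at the end of the step that creates $p$. The profile $\pi(p)$ lists the pairs
$$\big(\lambda(v),\ \min\{d_p(p,v),\,2k+1\}\big),\qquad v\in\Sigma(p),$$
starting with $v=p$, and is filled up to length $m$ with copies of $(0,2k+1)$. Later steps do not change it. We write $g(\pi,p)$ for $g(\pi,\pi(p))$, and likewise $g(p,p')$.

\begin{lemma}\label{lem:zeros}
If the joint $p'$ precedes the joint $p$, then $g(p,p')=0$ if and only if $d_p(p,p')\le 2k$.
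\end{lemma}
\pf Since labels determine vertices, $g(p,p')=0$ means that some $v\in\Sigma(p)\cap\Sigma(p')$ satisfies $d_p(p,v)+d_{p'}(p',v)\le 2k$. As $d_p\le d_{p'}$, this implies $d_p(p,p')\le 2k$.

Conversely, take a path $p=v_0,\dots,v_l=p'$ with $l\le 2k$, in the geometry that defines $d_p$. By Lemma~\ref{lem:valley}, its vertices of least stage form a segment $v_i,\dots,v_j$, and both $v_0,\dots,v_j$ and $v_l,\dots,v_i$ are descending. So $v_i$ is an ancestor of $p$, and $v_j$ is an ancestor of $p'$. If $i=j$, take $v=v_i$. Otherwise take $v=v_{i+1}$, a line having the same stage as $v_i$ and $v_j$. In both cases $v\in\Sigma(p)\cap\Sigma(p')$. The descending path from $p'$ to $v$ was already present when $p'$ was created. Hence $d_p(p,v)+d_{p'}(p',v)\le l$. \qed

Let $U$ be a vector space of dimension $2m$ with a non-degenerate alternating form $h$. Suppose that each joint $p$ has been given a vector $u_p\in U$. Define a bilinear form on $\tV$ by
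\begin{equation}\label{eq:form}
f(p,p')=g(p,p')\,h(u_p,u_{p'})\qquad\mbox{for joints }p,p' .
\end{equation}
It is alternating if $\eta=0$ and symmetric if $\eta=1$. In both cases $f(p,p)=0$ for all joints $p$.

\begin{lemma}\label{lem:rank}
The radical of $f$ has codimension at most
$$N(n):=2m\,\big(2n(m+1)\big)^m .$$
\end{lemma}
\pf Fix $\pi'$. On the profiles $\pi$ of a given shape, $g(\pi,\pi')$ is a polynomial in $\lambda_1,\dots,\lambda_m$ of degree at most $2m+1$ in each variable. So all functions $g(\,\cdot\,,\pi')$ lie in one space of dimension $R=n^m(2m+2)^m$. Let $\gamma_1,\dots,\gamma_R$ be a basis of that space. Consider the linear map $\tV\to U^R$ sending a joint $p$ to $(\gamma_r(\pi(p))\,u_p)_{r}$. By~\eqref{eq:form}, its kernel lies in $\Rad f$. \qed

\subsection{Generic choices}

For a profile $\pi$, let $Z_\pi\le\tV$ be the span of the joints $p$ with $g(\pi,p)=0$. Define a linear map
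$$T_\pi\colon\tV\to U,\qquad T_\pi(p)=g(\pi,p)\,u_p\quad\mbox{for joints }p .$$
It vanishes on $Z_\pi$. For a joint $t$ we have $f(t,w)=h(u_t,T_{\pi(t)}w)$ for all $w$. On $\tV_{<t}$, the map $T_\pi$ depends only on the vectors $u_p$ with $p$ preceding $t$.

\begin{definition}\rm
A vector is {\em short below $t$} if it is a linear combination of at most $C$ points, all lying in $\tV_{<t}$. The vector $u_t$ is {\em generic} if $u_t\ne T_\pi w$ for every profile $\pi$ and every $w$ that is short below $t$.
\end{definition}

Here $\pi$ ranges over all profiles, including those of joints that have yet to be created.

\begin{lemma}\label{lem:short}
Suppose that $u_p$ is generic for all joints $p$ preceding $t$. If $w$ is short below $t$ and $T_\pi w=0$, then $w\in Z_\pi$.
\end{lemma}
\pf We may assume $w\neq0$. Write $w$ as a combination of at most $C$ points in $\tV_{<t}$, and use induction on the last joint $p$ occurring in any of them. By Lemma~\ref{lem:basic}(b), $w=cp+w'$ with $c\in\FF$ and $w'$ short below $p$. Then $c\,g(\pi,p)\,u_p=-T_\pi w'$. As $u_p$ is generic, $c\,g(\pi,p)=0$. So $cp\in Z_\pi$ and $T_\pi w'=0$. By induction $w'\in Z_\pi$. \qed

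\begin{proposition}\label{prop:choice}
Let $t$ be a joint with profile $\pi$, and suppose that generic vectors have been given to all joints preceding $t$. Let $S$ be a set of fewer than $C$ points in $\tV_{<t}$, and put
$$W=(Z_\pi\cap\tV_{<t})+\langle S\rangle .$$
Let $D$ be a set of fewer than $\kappa$ points in $\tV_{<t}$, none of them in $W$. Then there is a generic $u_t$ such that $f(t,W)=0$ and $f(t,w)\ne 0$ for all $w\in D$.
\end{proposition}
\pf The condition $f(t,W)=0$ says that $u_t$ lies in the subspace $U'$ of $U$ orthogonal to $T_\pi\langle S\rangle$. Since $m\ge 3C$, we have
$$\dim U'\ge 2m-C+1>m+2C .$$
We show that the other conditions hold outside the zero sets of fewer than $\kappa$ non-zero polynomials on $U'$. This suffices, because such zero sets cannot cover $U'$. Indeed, choose the coordinates of a vector one at a time. At each choice, each polynomial becomes identically zero for only finitely many values.

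Let $w\in D$. If $T_\pi w=T_\pi y$ with $y\in\langle S\rangle$, then $w-y$ is short below $t$. By Lemma~\ref{lem:short} it lies in $Z_\pi$, so $w\in W$, contrary to assumption. Hence $T_\pi w\notin T_\pi\langle S\rangle$. As $h$ is non-degenerate, $h(\,\cdot\,,T_\pi w)$ is a non-zero linear form on $U'$.

It remains to make $u_t$ generic. Every point in $\tV_{<t}$ is a joint or lies on a line contained in $\tV_{<t}$. There are fewer than $\kappa$ such joints and lines. Fix at most $C$ of them, let $X$ be their span, and fix a shape. This can be done in fewer than $\kappa$ ways. The vectors $T_{\pi'}w$, with $\pi'$ of that shape and $w\in X$, form the image of a polynomial map in at most $m+2C$ variables. Compose this map with a linear projection of $U$ onto $U'$. The coordinates of the composite outnumber the variables, so they are algebraically dependent. Thus some non-zero polynomial on $U'$ vanishes on the part of the image that lies in $U'$. \qed

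\section{Extending polarized geometries}\label{sec:extension}

\begin{definition}\rm
A layered geometry, with generic vectors $u_p$ for all its joints, is {\em polarized} if for every point $x$ and every line $M$
\begin{equation}\label{eq:P}
f(x,M)=0\iff d(x,M)<2k .
\end{equation}
It is {\em small} if it was built in fewer than $\kappa$ steps.
\end{definition}

A small geometry has fewer than $\kappa$ lines and joints. The property of being polarized is preserved under the unions taken at limit ordinals. In a polarized geometry we have
\begin{equation}\label{eq:near}
d(x,y)\le 2k\ \Longrightarrow\ f(x,y)=0
\end{equation}
for all points $x,y$. For $x\ne y$, apply~\eqref{eq:P} to the last line of a shortest path. For $x=y$, note that $x$ is a joint or lies on a line.

\subsection{Adding a point}

\begin{proposition}\label{prop:point}
Let $\Gamma$ be small and polarized. Let $W$ be spanned by at most two points, and suppose that $W$ is not a line of $\Gamma$. Then a step {\rm(S1)} can be made so that the result is polarized and $f(o,W)=0$. If a point $x\notin W$ is given, we can also arrange that $f(o,x)\ne 0$.
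\end{proposition}
\pf The new point is isolated. By Lemma~\ref{lem:zeros}, $Z_{\pi(o)}\cap\tV_{<o}=0$. Apply Proposition~\ref{prop:choice}, with $D$ consisting of one point outside $W$ from each line, and of $x$ if it is given. \qed

\subsection{Adding a chain}

\begin{proposition}\label{prop:chain}
Let $\Gamma$ be small and polarized, and let $a,b$ be points with $f(a,b)=0$ and $d(a,b)>2k$. Then a step {\rm(S2)} with ends $a,b$ can be made so that the result is polarized. If a point $x_0$ orthogonal to neither $a$ nor $b$ is given, we can also arrange that $f(p_i,x_0)\ne 0$ for all $i$.
\end{proposition}
\pf Suppose that $d(a,b)=2k+2$, and let $M$ be the last line on a shortest path from $a$ to $b$. By~\eqref{eq:near}, $M$ has a point other than $b$ that is orthogonal to $a$. So $f(a,M)=0$ while $d(a,M)=2k+1$, against~\eqref{eq:P}. Hence $d(a,b)\ge 2k+4$ and the chain can be added. From here on $d$ is the distance in the enlarged geometry, and $B_i$ is as in~\eqref{eq:ball}. Note that $a,b\in B_i$ for all $i$. By~\eqref{eq:near}, $x_0\notin B_i$ for all $i$.

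\medskip\noindent{\em Choice of the vectors.} Let $H_i$ be the set of old points orthogonal to $p_i$. We arrange that for $0\le i\le k$
\begin{equation}\label{eq:H}
B_i\subseteq H_i,\ \mbox{ and every old line contained in $H_i$ is contained in $B_i$.}
\end{equation}
For $i=0$ and $i=k$ this follows from~\eqref{eq:P}, \eqref{eq:near} and $f(a,b)=0$. Whenever~\eqref{eq:H} holds for $i$, the set $H_i^\circ=H_i\setminus B_i$ has at most one point on each old line. Points on no line are joints, so $|H_i^\circ|<\kappa$.

We choose $u_{p_1},\dots,u_{p_{k-1}}$ in turn by Proposition~\ref{prop:choice}. For $t=p_i$, let $S$ be the set of ancestors of $p_i$ in $B_i$. By Lemma~\ref{lem:zeros} and Proposition~\ref{prop:ball}(a),
$$W=\langle B_i\rangle\oplus\langle p_1,\dots,p_{i-1}\rangle .$$
By Proposition~\ref{prop:ball}(b), no old point outside $B_i$ lies in $W$. Let $D$ consist of
\begin{itemize}
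\item one point outside $B_i$ from each old line not contained in $B_i$,
\item the points of $H_{i-1}^\circ\cup H_k^\circ$ outside $B_i$, and
\item the point $x_0$, if it is given.
\end{itemize}
Then~\eqref{eq:H} holds for $i$, and $f(p_i,x_0)\ne0$. When all choices have been made, $f$ vanishes identically on $\langle p_0,\dots,p_k\rangle$.

\medskip\noindent{\em The old points orthogonal to a new line.} We claim that for $1\le i\le k$
\begin{equation}\label{eq:C}
H_{i-1}\cap H_i=B_{i-1}\cap B_i=\{\,w\mbox{ old}\mid d(w,L_i)<2k\,\}.
\end{equation}
The second equality follows from Lemma~\ref{lem:girth}, and one inclusion in the first follows from~\eqref{eq:H}. Let $w\in H_{i-1}\cap H_i$. By the choice of $D$, we have $w\in B_{i-1}\cup B_i$; for $i=k$ this uses the choice made for $p_{k-1}$. Suppose that $w\notin B_j$, where $j$ is $i-1$ or $i$. Then $d(p_j,w)=2k+2$. As $w\ne a,b$, the last line $M$ on a shortest path from $p_j$ to $w$ is old. It contains $w$ and a point of $B_j$, so $M\subseteq H_j$. By~\eqref{eq:H} we get $w\in B_j$, a contradiction. This proves~\eqref{eq:C}.

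\medskip\noindent{\em Verification of~\eqref{eq:P}.} If $x$ and $M$ are both old, neither side of~\eqref{eq:P} has changed, since a path through the chain has length at least $2k$. If both are new, both sides hold. If $x$ is old and $M$ is new, \eqref{eq:P} is the claim~\eqref{eq:C}. If $x$ is a new joint and $M$ is old, it follows from~\eqref{eq:H}.

Finally, let $M$ be old and let $x\in L_i$ be different from $p_{i-1}$ and $p_i$. Then $d(x,M)=1+d(L_i,M)$. So $d(x,M)<2k$ means that $d(L_i,M)\le 2k-2$. By Lemma~\ref{lem:girth} and~\eqref{eq:C}, this is equivalent to $f(L_i,M)=0$. It remains to show that $f(x,M)=0$ implies $f(L_i,M)=0$.

If $f(x,M)=0$, the pairing of the $2$-spaces $L_i$ and $M$ is degenerate. So some point $w\in M$ is orthogonal to $L_i$, and $d(w,L_i)\le 2k-1$ by~\eqref{eq:C}. A shortest path from $w$ enters $L_i$ through $p_j$, where $j$ is $i-1$ or $i$. Then $d(w,p_j)\le 2k-2$, and so $M\subseteq B_j\subseteq H_j$. Since $x$ and $p_j$ span $L_i$, we conclude that $f(L_i,M)=0$. \qed

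\section{The polygon}\label{sec:polygon}

We now prove Theorem~\ref{thm:main}. Take $\eta=0$ for the alternating version and $\eta=1$ for the symmetric one.

\subsection{The construction of $\Gamma$}

List all tuples of one, two or three elements of $\FF$ in a sequence of length $\kappa$, in which each tuple occurs $\kappa$ times. Each tuple then occurs beyond any given position. Start with a single point, given by Proposition~\ref{prop:point} with $W=0$, and go through the list. If the current tuple consists of the labels of existing points, act as follows.
\begin{itemize}
\item[(T1)] For one point $y$: add a point $o$ orthogonal to $y$, and then a chain from $y$ to $o$.
\item[(T2)] For two points $a,b$ with $f(a,b)=0$ and $d(a,b)>2k$: add a chain from $a$ to $b$.
\item[(T3)] For three points $x,y,z$ with $d(y,z)>2$, $x\notin\langle y,z\rangle$, $f(x,y)\ne 0$ and $f(x,z)\ne 0$: add a point $o$ orthogonal to $y$ and $z$ but not to $x$. Then add chains from $y$ to $o$ and from $o$ to $z$, none of whose joints is orthogonal to $x$.
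\end{itemize}
In all other cases do nothing. Propositions~\ref{prop:point} and~\ref{prop:chain} allow these moves. For the second chain in (T3), note that at that moment $d(o,z)=2k+d(y,z)>2k$. Each tuple causes at most three steps, so all intermediate geometries are small. Their union $\Gamma$, in the space $\tV$, is a polarized layered geometry.

By~\eqref{eq:near} and (T2), for all points $x,y$ of $\Gamma$ we have
\begin{equation}\label{eq:final}
f(x,y)=0\iff d(x,y)\le n-2 .
\end{equation}
Every line has infinitely many points, and by (T1) every point is on infinitely many lines. Every line $M$ contains a point orthogonal to a given point $x$, so $d(x,M)\le n-1$. Hence the diameter is at most $n$. The girth is at least $2n$ by Lemma~\ref{lem:basic}(a). As all degrees are at least three, both bounds are attained. So $\Gamma$ is a thick generalized $n$-gon.

\subsection{The minimal polarized embedding}

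Put $V=\tV/\Rad f$, and let $e(x)$ be the image of $x$ in $V$. By Lemma~\ref{lem:rank}, $\dim V\le N(n)$. Every point has an opposite, so by~\eqref{eq:final} no point lies in $\Rad f$. Given distinct points $x$ and $y$, an apartment through both contains a point opposite to $x$ and not to $y$. So $e(x)\ne e(y)$. Thus $(e,V)$ is an embedding, and~\eqref{eq:final} gives part (a).

The inclusion of $\Gamma$ in $\tV$ is an embedding of which $e$ is a quotient. Since (T1) is carried out $\kappa$ times, $\dim\tV=\kappa$. This is part (c).

For part (b), fix a point $x$. We claim that the collinearity graph on the points opposite to $x$ is connected. Let $y$ and $z$ be two such points, distinct and not collinear. If $x\notin\langle y,z\rangle$, then (T3) has joined them by a sequence of collinear points opposite to $x$. If $x\in\langle y,z\rangle$, choose a point $z'\ne z$ collinear with $z$ and opposite to $x$. As $\langle y,z\rangle$ is not a line of $\Gamma$, we have $z'\notin\langle y,z\rangle=\langle x,y\rangle$. So $x\notin\langle y,z'\rangle$. Either $y$ and $z'$ are collinear, or the previous case applies to them. The claim follows.

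Every line meets $H(x)$. So a subspace containing $H(x)$ and one further point contains, by the claim, all points. Thus $H(x)$ is a maximal subspace, and $\langle H(x)\rangle_e$ has codimension at most one in $V$. It lies in the hyperplane $e(x)^\perp$, hence equals it. The polar radical is then $\bigcap_x e(x)^\perp=0$. This proves part (b).

\subsection{The polygon is not Moufang}

Let $Y$ be a non-empty finite subgraph of the incidence graph, with $\nu$ vertices and $\varepsilon$ edges. Distinct chains have disjoint interiors, each with $2k-1\ge 3$ vertices. So Lemma~\ref{lem:sparse} gives $\varepsilon-\nu<c(Y)\le\nu/3$, that is,
\begin{equation}\label{eq:sparse}
\nu>\tfrac34\,\varepsilon .
\end{equation}

Suppose that $\Gamma$ is Moufang. Take opposite flags $\phi^+$ and $\phi^-$. Let $U_+$ be generated by the root groups of those roots of their apartment that contain $\phi^+$. We use the following facts from~\cite{TW}.
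\begin{itemize}
\item The group $U_+$ acts freely on the flags opposite to $\phi^+$.
\item It contains a root group fixing the line of $\phi^-$ and acting regularly on all but one of its points. Dually, it contains a root group fixing the point of $\phi^-$ and acting regularly on all but one of the lines through it.
\item It is nilpotent. This follows from the classification of Moufang polygons.
\end{itemize}
The two root groups are infinite. Choose subsets $A$ and $A'$ of three elements, one in each. Nilpotent groups are amenable, so F\o lner's condition gives a non-empty finite set $\Phi\subseteq U_+$ such that $\gamma(A\cup A')\subseteq\Phi$ for all but at most $|\Phi|/30$ of the elements $\gamma\in\Phi$.

Let $Y$ be the graph whose edges are the flags $\gamma\phi^-$ with $\gamma\in\Phi$. Then $\varepsilon=|\Phi|$. For all but at most $\varepsilon/30$ of the edges, both end vertices have degree at least $3$ in $Y$. The number of vertices is the sum, over all edges, of the reciprocals of the degrees of the two end vertices. Hence
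$$\nu\le\tfrac23\,\varepsilon+\tfrac2{30}\,\varepsilon<\tfrac34\,\varepsilon ,$$
contradicting~\eqref{eq:sparse}. This proves part (d) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{CDP07}

\bibitem[Bl11]{Bl} R.~J. Blok, Highest weight modules and polarized embeddings of shadow spaces, {\em J. Algebraic Combin.} 34 (2011), 67--113; arXiv:0909.4058.

\bibitem[BL74]{BL} F.~Buekenhout and C.~Lef\`evre, Generalized quadrangles in projective spaces, {\em Arch. Math.} 25 (1974), 540--552.

\bibitem[CK79]{CK} P.~J. Cameron and W.~M. Kantor, 2-transitive and antiflag transitive collineation groups of finite projective spaces, {\em J. Algebra} 60 (1979), 384--422.

\bibitem[CDP07]{CDP} I.~Cardinali, B.~De~Bruyn and A.~Pasini, Minimal full polarized embeddings of dual polar spaces, {\em J. Algebraic Combin.} 25 (2007), 7--23.

\bibitem[Di80]{Di} K.~J. Dienst, Verallgemeinerte Vierecke in projektiven R\"aumen, {\em Arch. Math.} 35 (1980), 177--186.

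\bibitem[FH64]{FH} W.~Feit and G.~Higman, The nonexistence of certain generalized polygons, {\em J. Algebra} 1 (1964), 114--131.

\bibitem[Lo77]{Lo} L.~Lov\'asz, Flats in matroids and geometric graphs, in {\em Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem[LSS89]{LSS} L.~Lov\'asz, M.~Saks and A.~Schrijver, Orthogonal representations and connectivity of graphs, {\em Linear Algebra Appl.} 114/115 (1989), 439--454.

\bibitem[PV26]{PV} S.~Petit and H.~Van~Maldeghem, The natural embedding of the Ree--Tits octagon, arXiv:2607.18560.

\bibitem[SV04]{SV} A.~Steinbach and H.~Van~Maldeghem, Regular embeddings of generalized hexagons, {\em Canad. J. Math.} 56 (2004), 1068--1093.

\bibitem[Te00]{Te} K.~Tent, Very homogeneous generalized $n$-gons of finite Morley rank, {\em J. London Math. Soc.} 62 (2000), 1--15.

\bibitem[TV96]{TV1} J.~A. Thas and H.~Van~Maldeghem, Embedded thick finite generalized hexagons in projective space, {\em J. London Math. Soc.} 54 (1996), 566--580.

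\bibitem[TV98]{TV2} J.~A. Thas and H.~Van~Maldeghem, Flat lax and weak lax embeddings of finite generalized hexagons, {\em European J. Combin.} 19 (1998), 733--751.

\bibitem[Ti74]{Ti74} J.~Tits, {\em Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem[Ti77]{Ti77} J.~Tits, Endliche Spiegelungsgruppen, die als Weylgruppen auftreten, {\em Invent. Math.} 43 (1977), 283--295.

\bibitem[TW02]{TW} J.~Tits and R.~M. Weiss, {\em Moufang Polygons}, Springer, 2002.

\bibitem[VM98]{VM} H.~Van~Maldeghem, {\em Generalized Polygons}, Birkh\"auser, 1998.

\end{thebibliography}
\end{document}
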